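\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\Be}{Be}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ul}[1]{\underline{#1}}
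\newcommand{\Hb}{\overline{H}}

\title[A short proof of the Behrens--Shah theorem]
{A short proof of the Behrens--Shah theorem on $C_2$-Betti realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrens and Shah proved that $p$-complete $C_2$-spectra form a localization of
$p$-complete cellular real motivic spectra, and computed this localization by
inverting $\rho$ and $\tau$. We give a short proof of their results. The fiber
of the unit of the Betti adjunction on the sphere has no homotopy in
nonpositive weights, and is therefore killed by the telescope of any
weight-lowering self map of a finite cell spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\SH(\RR)$ be the $\infty$-category of real motivic spectra, and let
$\Sp^{C_2}$ be that of genuine $C_2$-spectra. Writing $\sigma$ for the sign
representation, we index the spheres in the two categories by
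$$ S^{i,j} := S^{i-j}\wedge \GG_m^{\wedge j}, \qquad
   S^{i,j} := S^{(i-j)+j\sigma}. $$
We call $j$ the \emph{weight}, put $S = S^{0,0}$, and denote the corresponding
homotopy groups by $\pi^\RR_{i,j}$ and $\pi^{C_2}_{i,j}$. The motivic spheres
generate a localizing subcategory $\SH_\cell(\RR)$, whose objects are called
\emph{cellular}.

\subsection*{Equivariant Betti realization}

Taking complex points with the conjugation action defines a symmetric monoidal,
colimit preserving functor \cite[\S 4.4]{HO1}
$$ \Be^{C_2}\colon \SH(\RR)\to \Sp^{C_2}. $$
It sends $S^{i,j}$ to $S^{i,j}$. It sends the class
$\rho\in\pi^\RR_{-1,-1}S$ of $\{\pm1\}\subset\GG_m$ to the class
$a\in\pi^{C_2}_{-1,-1}S$ of $S^0\subset S^\sigma$.

Fix a prime $p$, and let
$$ \cC := \SH_\cell(\RR)^\wedge_p, \qquad \cD := (\Sp^{C_2})^\wedge_p $$
be the Bousfield localizations at $S/p$. As in \cite{BS}, we work inside these
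categories, so smash products and colimits, including telescopes, are
$p$-completed. Realization induces an adjunction
$B\colon\cC\rightleftarrows\cD\colon R$, where
$$ B := \Be^{C_2}(-)^\wedge_p, \qquad R := \Cell\Sing^{C_2}. $$
Here $\Sing^{C_2}$ is right adjoint to $\Be^{C_2}$, and $\Cell$ is
cellularization. The functor $B$ is symmetric monoidal.

For a $C_2$-spectrum $Y$ we write $Y^e$ for the underlying spectrum and
$Y^h = F((EC_2)_+,Y)$ for the homotopy completion. The homotopy complete
objects of $\cD$ form a full subcategory $(\Sp^{hC_2})^\wedge_p$.

\subsection*{Statement of results}

We give new proofs of the following three theorems, all due to Behrens and Shah
\cite{BS}. Let $C(\rho^n)\in\cC$ be the cofiber of
$\rho^n\colon S^{-n,-n}\to S$. By a \emph{$\tau$-self map of period $N>0$} we
mean a map
$$ v\colon \Sigma^{0,-N}C(\rho^n)\to C(\rho^n) $$
such that $Bv$ is an equivalence. Remark~\ref{rmk:homology} relates this
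condition to multiplication by $\tau^N$ in motivic homology. Let $\gamma(m)$ be
the number of integers $0<k\le m$ congruent to $0$, $1$, $2$ or $4$ modulo $8$.

\begin{thm}[see Props.~\ref{prop:selfmap} and \ref{prop:odd}]\label{thm:A}
For every $n\ge1$ there is a $\tau$-self map of $C(\rho^n)$ of period
$2^{\gamma(n-1)}$. If $p$ is odd, there is also one of period $2$.
\end{thm}

We will see that the telescope $C(\rho^n)[\tau^{-1}]$ of a $\tau$-self map does
not depend on the map chosen, and that the maps $C(\rho^{n+1})\to C(\rho^n)$
extend uniquely to the telescopes. For $X\in\cC$, put
$$ X^\wedge_\rho[\tau^{-1}] := \lim_n X\wedge C(\rho^n)[\tau^{-1}]. $$
The main theorem of \cite{BS} consists of the next two statements.

\begin{thm}[see Cor.~\ref{cor:borel} and Thm.~\ref{thm:main}]\label{thm:B}
For every $X\in\cC$, realization induces an isomorphism
$$ \pi^\RR_{*,*}X^\wedge_\rho[\tau^{-1}] \xrightarrow{\cong}
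   \pi^{C_2}_{*,*}(BX)^h. $$
The functor $B(-)^h\colon\cC\to(\Sp^{hC_2})^\wedge_p$ has a fully faithful
right adjoint.
\end{thm}

\begin{thm}[see Thm.~\ref{thm:ff}]\label{thm:C}
The functor $R\colon (\Sp^{C_2})^\wedge_p\to\SH_\cell(\RR)^\wedge_p$ is fully
faithful.
\end{thm}

All three theorems follow from one property of the object
$$ I := \fib(S\to RBS)\in\cC, $$
namely that
\begin{equation}\label{eq:key}
\pi^\RR_{i,j}I = 0 \quad\text{for all $i$ and all $j\le0$.}
\end{equation}
The obstruction to the existence of a $\tau$-self map lies in this range.
Moreover, $\rho$ and $\tau$ both lower weight, so inverting either of them
kills $I$. Since $X\wedge I$ is the fiber of the unit $X\to RBX$ for every $X$,
this computes $RB$.

\subsection*{Relationship to earlier work}

Behrens and Shah identify cellular complex motivic spectra with modules over an
$E_\infty$-structure on $C(\rho)$. They then invoke the complex analog of the
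theorem, lift it through the categories of $C(\rho^n)$-modules by descent, and
glue the result to Bachmann's theorem \cite{Bachmann} along a recollement. Their
self maps come from stunted projective spectra and \cite{DIC2} at the prime
$2$, and from the motivic Adams--Novikov spectral sequence at odd primes.

The proof below needs no complex motivic spectra, ring structures on
$C(\rho^n)$, module categories, descent or recollements, and it quotes no
calculation of Ext groups. Its motivic inputs are listed in
Section~\ref{sec:background}, and each is also an input to \cite{BS}. From
\cite{BS} we retain the use of the projection formula, and the idea of obtaining
$\tau$-self maps by lifting equivariant self-equivalences.

The vanishing \eqref{eq:key} is not new. It can be extracted from the
isomorphism ranges of Dugger--Isaksen \cite{DIC2} and Heller--Ormsby
\cite{HO2}. We prove it directly, by a version of the comparison of Adams
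resolutions used in those papers and in \cite{HO1}, which was inspired by Levine
\cite{Levine}. Working modulo $\rho$ lets us use the classical Adams tower in
place of the equivariant one. The equivariant self-equivalences that we lift
come from the classical Clifford module proof of James periodicity; see
\cite{Balderrama} for a general theory. Passing from a range of weights to a
$\tau$-inverted statement is also familiar over $\CC$ (compare \cite{DIMASS}).
Our contribution is the observation that \eqref{eq:key} suffices for all of
Theorems~\ref{thm:A}--\ref{thm:C}.

Later work has extended the results of \cite{BS} using more machinery.
Bachmann--Elmanto--{\O}stv{\ae}r \cite{BEO} use slice convergence to identify
$\tau$-inversion with \'etale localization over general bases. Elmanto--Shah
\cite{ES} obtain a non-cellular form of Theorem~\ref{thm:C} from \'etale and
real \'etale rigidity. Burklund--Hahn--Senger \cite{BHS} prove an analog for
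Artin--Tate spectra. We do not use these results.

\subsection*{Organization of the paper}

Section~\ref{sec:formal} is formal, and identifies the fiber of the unit. In
Section~\ref{sec:background} we state the results that we quote. In
Section~\ref{sec:weights} we prove \eqref{eq:key}. We construct the self maps in
Section~\ref{sec:tau}, and prove Theorems~\ref{thm:B} and \ref{thm:C} in
Section~\ref{sec:main}.

\section{The unit of the Betti adjunction}\label{sec:formal}

Both $\cC$ and $\cD$ are generated under colimits by the invertible objects
$S^{i,j}$. For $\cD$ this follows from the cofiber sequence
$(C_2)_+\to S^0\to S^\sigma$. Thus $\pi_{*,*}$ detects equivalences in both
categories, and by $p$-completeness so does $\pi_{*,*}(-/p)$. The latter functor
commutes with coproducts and filtered colimits, because the spheres are compact
before completion and completion is a mod $p$ equivalence.

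\begin{lem}\label{lem:formal}
Let $X\in\cC$ and $Y\in\cD$.
\begin{enumerate}
\item The functor $R$ is conservative and preserves colimits.
\item The natural map $X\wedge RY\to R(BX\wedge Y)$ is an equivalence.
\item The fiber of the unit $X\to RBX$ is $X\wedge I$.
\end{enumerate}
\end{lem}

\begin{proof}
Adjunction and exactness give
$\pi^\RR_{*,*}(RY/p)\cong\pi^{C_2}_{*,*}(Y/p)$. Hence $R$ is conservative and
preserves coproducts. Being exact, it preserves all colimits. The map in (2) is
an equivalence when $X$ is invertible, and both sides preserve colimits in $X$,
so it is always an equivalence. For $Y=BS$ it identifies the unit of $X$ with
the smash product of $X$ and the unit of $S$. This proves (3).
\end{proof}

\section{Motivic and equivariant background}\label{sec:background}

\emph{In this section and in Proposition~\ref{prop:weights}, nothing is
implicitly completed.} We write $\map$ for mapping spectra.

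\subsection*{Euler classes}

Let $S(n\sigma)$ be the unit sphere of $n\sigma$. Mapping the cofiber sequence
$S(n\sigma)_+\to S^0\to S^{n\sigma}$ into a $C_2$-spectrum $Y$ gives
equivalences
\begin{equation}\label{eq:Can}
Y\wedge C(a^n)\simeq F(S(n\sigma)_+,Y),
\end{equation}
compatibly in $n$. These spectra are homotopy complete because $S(n\sigma)$ is
free. So a map between two of them is an equivalence as soon as its underlying
map is. Since $S(\sigma)=C_2$ and $\colim_n S(n\sigma)=EC_2$, we get natural
equivalences
\begin{gather}
\map(S^{0,j},Y\wedge C(a))\simeq Y^e, \label{eq:underlying}\\
\lim_n Y\wedge C(a^n)\simeq Y^h. \label{eq:Yh}
\end{gather}

The spectrum $Y[a^{-1}]$ is $Y\wedge\widetilde{EC_2}$. Geometric fixed points
therefore give an isomorphism
\begin{equation}\label{eq:Phi}
\pi^{C_2}_{i,j}Y[a^{-1}]\xrightarrow{\cong}\pi_{i-j}Y^{\Phi C_2}.
\end{equation}

\begin{thm}[Bachmann {\cite[Thm.~35 and \S 10]{Bachmann}}]\label{thm:Bachmann}
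The real realization functor $\Be^{C_2}(-)^{\Phi C_2}$ induces an equivalence
$\SH(\RR)[\rho^{-1}]\simeq\Sp$.
\end{thm}

\subsection*{Morel's splitting}

The Hopf map $\eta\in\pi^\RR_{1,1}S$ commutes with $\rho$, and the Milnor--Witt
relations \cite{Morel} give
$$ \eta(2+\eta\rho)=0, \qquad \rho(2+\eta\rho)=0. $$
If $2$ is invertible on a motivic spectrum $E$, the idempotent $-\eta\rho/2$
thus splits it naturally as $E^+\vee E^-$. Both $\eta$ and $\rho$ act by zero on
$E^+$ and invertibly on $E^-$. In particular,
\begin{equation}\label{eq:plus}
E^\wedge_\rho\simeq E^+\simeq E^\wedge_\eta.
\end{equation}

\subsection*{Motivic cohomology and the Adams tower}

Let $H\in\SH(\RR)$ be the mod $p$ motivic cohomology spectrum, and let $\Hb$ be
the fiber of its unit $S\to H$. By Voevodsky's theorems, $\pi^\RR_{*,*}H$ is
$\FF_2[\tau,\rho]$ for $p=2$ and $\FF_p[\tau^2]$ for $p$ odd, where $\tau^k$ has
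degree $(0,-k)$.

\begin{thm}[Heller--Ormsby {\cite[Thms.~4.17, 4.18]{HO1}}]\label{thm:H}
The realization $\Be^{C_2}H$ is the Eilenberg--MacLane spectrum $H\ul{\FF_p}$ of
the constant Mackey functor. The map
$\pi^\RR_{i,j}H\to\pi^{C_2}_{i,j}H\ul{\FF_p}$ is an isomorphism for $j\le0$.
\end{thm}

This map of coefficient rings is written out in \cite[\S 2]{DIC2} for $p=2$,
and in \cite[\S 3]{HO2} for $p$ odd.

\begin{thm}[Voevodsky \cite{V1,V2}; see also {\cite[Cor.~3.4]{HKOst}}]
\label{thm:HH}
The spectrum $H\wedge H$ is a wedge of spectra $\Sigma^{s,t}H$ with $t\ge0$,
indexed by the Milnor basis of the dual Steenrod algebra.
\end{thm}

\begin{thm}[Hu--Kriz--Ormsby {\cite[Thm.~1]{HKO}}]\label{thm:HKO}
Let $K\in\SH(\RR)$ be a finite cell spectrum. On bigraded homotopy groups, the
$H$-nilpotent completion
$$ K\to\lim_m K\wedge (S/\Hb^{\wedge m}) $$
agrees with the completion $K\to K^\wedge_{p,\eta}$. If $p=2$, it also agrees
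with $K\to K^\wedge_2$.
\end{thm}

We also use the classical counterpart \cite[Thm.~6.6]{Bousfield}. If
$\overline{H\FF_p}$ is the fiber of the unit of $H\FF_p$ in $\Sp$, then
\begin{equation}\label{eq:classical}
\lim_m S/p\wedge\overline{H\FF_p}^{\wedge m}\simeq0.
\end{equation}

\section{Betti realization in nonpositive weights}\label{sec:weights}

For $E\in\SH(\RR)$, define a spectrum
$$ D_j(E) := \fib\bigl(\map(S^{0,j},E)\to\map(S^{0,j},\Be^{C_2}E)\bigr). $$
It vanishes exactly when realization is an isomorphism on $\pi_{*,j}E$. The
functor $D_j$ preserves colimits, since both spheres $S^{0,j}$ are compact, and
\begin{equation}\label{eq:shift}
D_j(\Sigma^{s,t}E)\simeq\Sigma^sD_{j-t}(E).
\end{equation}

\begin{prop}\label{prop:weights}
We have $D_j(S/p)\simeq0$ for $j\le0$.
\end{prop}

\begin{proof}
Put $K=S/p\wedge C(\rho)$.

\emph{Step 1: the layers of the Adams tower.} Let $\cN$ be the class of $E$ with
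$D_j(E)\simeq0$ for all $j\le0$. It is closed under wedges, cofibers, retracts,
and $\Sigma^{s,t}$ for $t\ge0$. It contains $H$ by Theorem~\ref{thm:H}, and
hence $H^{\wedge(m+1)}$ for all $m\ge0$ by Theorem~\ref{thm:HH}. The
multiplication of $H$ makes $H\wedge\Hb$ a retract of $\Sigma^{-1}H\wedge H$. So
$H\wedge\Hb^{\wedge m}$ is a retract of $\Sigma^{-m}H^{\wedge(m+1)}$, and lies in
$\cN$. The cells of $K$ have weights $0$ and $-1$, so \eqref{eq:shift} gives
$$ D_j(K\wedge H\wedge\Hb^{\wedge m})\simeq0 \quad\text{for $j<0$.} $$

\emph{Step 2: $D_j(K)\simeq0$ for $j<0$.} By Step 1, all maps in the tower
$\{D_j(K\wedge\Hb^{\wedge m})\}_m$ are equivalences. Thus $D_j(K)$ is the limit
of this tower, which is the fiber of
$$ \lim_m\map\bigl(S^{0,j},K\wedge\Hb^{\wedge m}\bigr)\to
   \lim_m\map\bigl(S^{0,j},\Be^{C_2}(K\wedge\Hb^{\wedge m})\bigr). $$
The spectrum $K$ is $p$-complete. For $p$ odd it is also $\eta$-complete by
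\eqref{eq:plus}, since $K^-=(S/p)^-\wedge C(\rho)\simeq0$. The source therefore
vanishes by Theorem~\ref{thm:HKO}. Next, $\Be^{C_2}K=S/p\wedge C(a)$, and
$(\Be^{C_2}\Hb)^e\simeq\overline{H\FF_p}$ by Theorem~\ref{thm:H}. So
\eqref{eq:underlying} identifies the target with the limit
\eqref{eq:classical}, which also vanishes.

\emph{Step 3: inverting $\rho$.} Let $j\le0$. The maps in the sequence
$$ S/p\xrightarrow{\rho}\Sigma^{1,1}S/p\xrightarrow{\rho}
   \Sigma^{2,2}S/p\to\cdots $$
have cofibers $\Sigma^{k,k}K$ with $k\ge1$. These are killed by $D_j$, by Step 2
and \eqref{eq:shift}. Hence $D_j(S/p)\simeq D_j(S/p[\rho^{-1}])$. The latter
vanishes by Theorem~\ref{thm:Bachmann} and \eqref{eq:Phi}.
\end{proof}

\emph{For the rest of the paper we work in $\cC$ and $\cD$.}

\begin{cor}\label{cor:key}
We have $\pi^\RR_{*,j}I=0$ for $j\le0$.
\end{cor}

\begin{proof}
The Moore spectrum and its realization are already $p$-complete, so adjunction
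gives $\map(S^{0,j},I)/p\simeq D_j(S/p)\simeq0$. As $\map(S^{0,j},I)$ is
$p$-complete, it is zero.
\end{proof}

\begin{cor}\label{cor:telescope}
Let $K\in\cC$ be built from finitely many spheres, and let
$v\colon\Sigma^{s,t}K\to K$ be any map with $t<0$. Then
$I\wedge K[v^{-1}]\simeq0$. In particular, $I[\rho^{-1}]\simeq0$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:key} and induction on cells, the homotopy groups of
$I\wedge K/p$ vanish in all sufficiently negative weights. Therefore
\[ \pi^\RR_{i,j}(I\wedge K[v^{-1}]/p)\cong
   \colim_k\pi^\RR_{i+ks,\,j+kt}(I\wedge K/p)=0. \qedhere \]
\end{proof}

\section{\texorpdfstring{$\tau$}{tau}-self maps}\label{sec:tau}

\begin{prop}\label{prop:selfmap}
The spectrum $C(\rho^n)$ has a $\tau$-self map of period $N=2^{\gamma(n-1)}$.
\end{prop}

\begin{proof}
By the classification of Clifford modules \cite{ABS}, there are anticommuting
linear operators $e_1,\dots,e_{n-1}$ on $\RR^N$ with $e_k^2=-1$. For
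$x=(x_0,\dots,x_{n-1})\in\RR^n$ and $y\in\RR^N$, put
$$ x\cdot y=(x_0+x_1e_1+\dots+x_{n-1}e_{n-1})y. $$
Multiplication by any $x\ne0$ is invertible, because
$(x_0+\sum x_ke_k)(x_0-\sum x_ke_k)=|x|^2$. In particular $x\mapsto x\cdot y$ is
injective for $y\neq0$, so $N\ge n$. Since $(-x)\cdot y=-(x\cdot y)$, the map
$(x,y)\mapsto(x,x\cdot y)$ is an equivariant homeomorphism
$$ S(n\sigma)\times\RR^N\cong S(n\sigma)\times N\sigma. $$
On one-point compactifications it gives
$S(n\sigma)_+\wedge S^N\cong S(n\sigma)_+\wedge S^{N\sigma}$. By
\eqref{eq:Can}, we obtain an equivalence
$$ w\colon\Sigma^{0,-N}C(a^n)\xrightarrow{\simeq}C(a^n). $$

Put $W=\Sigma^{0,-N}C(\rho^n)$. Lemma~\ref{lem:formal}(3) gives an exact sequence
$$ [W,C(\rho^n)]\xrightarrow{B}[BW,C(a^n)]\to[W,\Sigma I\wedge C(\rho^n)]. $$
The cells of $C(\rho^n)$ have weights $0$ and $-n$. By Corollary~\ref{cor:key},
$I\wedge C(\rho^n)$ thus has no homotopy in weights $\le-n$. The cells of $W$
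have weights $-N$ and $-N-n$, both at most $-n$. So the last group is zero, and
$w=Bv$ for some $v$.
\end{proof}

\begin{prop}\label{prop:odd}
For $p$ odd, there is a class $\tau^2\in\pi^\RR_{0,-2}S$ which acts as a
$\tau$-self map on every $C(\rho^n)$.
\end{prop}

\begin{proof}
The generator of $C_2$ acts on $S^{2\sigma}$ with degree $1$. Hence the transfer
$\pi_0S^e\to\pi^{C_2}_{0,-2}S$ sends $1/2$ to a class of underlying degree $1$.
By Corollary~\ref{cor:key}, this class is the realization of a unique class
$\tau^2$. Multiplication by $B\tau^2$ on $C(a^n)$ is an underlying equivalence,
and hence an equivalence.
\end{proof}

\begin{rmk}\label{rmk:homology}
We check that the name agrees with the usual one, although this is not needed
below. For $p$ odd, the Hurewicz image of the class in
Proposition~\ref{prop:odd} realizes to $1\in\pi_0H\FF_p$ on underlying spectra.
It is therefore a polynomial generator of $\pi^\RR_{*,*}H=\FF_p[\tau^2]$.

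For $p=2$, let $u$ be the realization of $\tau\in\pi^\RR_{0,-1}H$. We have
$$ H_{*,*}C(\rho^n)=\FF_2[\tau,\rho]/(\rho^n), \qquad
   (H\ul{\FF_2})_{*,*}C(a^n)=\FF_2[u^{\pm1},a]/(a^n), $$
where the second is the cohomology of $\RR P^{n-1}$ in each weight, by
\eqref{eq:Can}. Any map $v\colon\Sigma^{0,-N}C(\rho^n)\to C(\rho^n)$ acts on the
first module as $c\tau^N$ for some $c\in\FF_2$, and then $Bv$ acts on the second
as $cu^N$. If $Bv$ is an equivalence, then $c=1$. Conversely, if $c=1$, then
$H\ul{\FF_2}\wedge Bv$ is an equivalence. So $(Bv)^e$ is a mod $2$ homology
isomorphism of bounded below $2$-complete spectra, and $Bv$ is an equivalence.
Thus the $\tau$-self maps of period $N$ are exactly the maps inducing $\tau^N$
in homology.
\end{rmk}

\section{The localization theorems}\label{sec:main}

\subsection*{Full faithfulness}

\begin{thm}\label{thm:ff}
The functor $R\colon\cD\to\cC$ is fully faithful. If $v$ is a $\tau$-self map of
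$C(\rho)$, the essential image of $R$ consists of those $X$ for which
$X\wedge v$ is an equivalence.
\end{thm}

\begin{proof}
Such a $v$ exists by Proposition~\ref{prop:selfmap}. Suppose that $X\wedge v$ is
an equivalence. By Corollary~\ref{cor:telescope},
$$ X\wedge I\wedge C(\rho)\simeq X\wedge I\wedge C(\rho)[v^{-1}]\simeq0. $$
So $\rho$ acts invertibly on $X\wedge I$, and the same corollary gives
$$ X\wedge I\simeq X\wedge I[\rho^{-1}]\simeq0. $$
By Lemma~\ref{lem:formal}(3), the unit $X\to RBX$ is an equivalence.

This applies to $X=RY$ for every $Y\in\cD$, because Lemma~\ref{lem:formal}(2)
identifies $RY\wedge v$ with the equivalence $R(Y\wedge Bv)$. By the triangle
identity, $R$ then sends the counit $BRY\to Y$ to an equivalence. Since $R$ is
conservative, the counit is an equivalence.
\end{proof}

\begin{cor}\label{cor:borel}
The right adjoint of $B(-)^h\colon\cC\to(\Sp^{hC_2})^\wedge_p$ is fully
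faithful.
\end{cor}

\begin{proof}
It is the restriction of $R$ to a full subcategory.
\end{proof}

\subsection*{Computing the localization}

\begin{lem}\label{lem:local}
Let $v$ be any $\tau$-self map of $C(\rho^n)$, and let $X\in\cC$. The natural
maps
$$ X\wedge C(\rho^n)[v^{-1}]\to RB\bigl(X\wedge C(\rho^n)[v^{-1}]\bigr)
   \leftarrow RB\bigl(X\wedge C(\rho^n)\bigr) $$
are equivalences.
\end{lem}

\begin{proof}
The first map has fiber $X\wedge I\wedge C(\rho^n)[v^{-1}]$, which is zero by
Corollary~\ref{cor:telescope}. The second is an equivalence because $B$
preserves colimits and $Bv$ is an equivalence.
\end{proof}

Thus $C(\rho^n)\to C(\rho^n)[v^{-1}]$ is the universal map to an object in the
image of $R$. It follows that the telescope is independent of $v$, and we denote
it by $C(\rho^n)[\tau^{-1}]$. It also follows that the maps
$C(\rho^{n+1})\to C(\rho^n)$ extend uniquely to the telescopes. After smashing
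with $X$, the resulting tower is $RB$ applied to $\{X\wedge C(\rho^n)\}_n$. This
is the tower used to define $X^\wedge_\rho[\tau^{-1}]$ in \cite{BS}.

For $p$ odd we may use the class of Proposition~\ref{prop:odd} for all $n$ at
once. Then \eqref{eq:plus} gives
$$ X^\wedge_\rho[\tau^{-1}]\simeq(X[\tau^{-2}])^\wedge_\rho
   \simeq X^+[\tau^{-2}], $$
which is the telescope of $\tau^2$ on $X^\wedge_\rho$.

\begin{thm}\label{thm:main}
For $X\in\cC$ there is a natural equivalence
$X^\wedge_\rho[\tau^{-1}]\simeq R((BX)^h)$, and realization induces an
isomorphism
$$ \pi^\RR_{*,*}X^\wedge_\rho[\tau^{-1}]\xrightarrow{\cong}
   \pi^{C_2}_{*,*}(BX)^h. $$
\end{thm}

\begin{proof}
The homomorphism in question is realization followed by the map induced by
$$ B\bigl(X^\wedge_\rho[\tau^{-1}]\bigr)\to
   \lim_n B\bigl(X\wedge C(\rho^n)[\tau^{-1}]\bigr)
   \simeq\lim_n BX\wedge C(a^n)\simeq(BX)^h, $$
where the last equivalence is \eqref{eq:Yh}. It is therefore the effect on
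homotopy groups of the adjoint map $X^\wedge_\rho[\tau^{-1}]\to R((BX)^h)$.
Since $R$ preserves limits, this adjoint is the limit of the unit maps of the
objects $X\wedge C(\rho^n)[\tau^{-1}]$. These are equivalences by
Lemma~\ref{lem:local}.
\end{proof}

Finally, we recover the square used for the computations in \cite{BS}.

\begin{cor}
For $X\in\cC$, the functor $R$ carries the isotropy separation square of $BX$ to
a pullback square
$$ \xymatrix{
RBX \ar[r]\ar[d] & X[\rho^{-1}] \ar[d] \\
X^\wedge_\rho[\tau^{-1}] \ar[r] & X^\wedge_\rho[\tau^{-1}][\rho^{-1}]
} $$
in $\cC$, and $\pi^\RR_{*,*}RBX\cong\pi^{C_2}_{*,*}BX$.
\end{cor}

\begin{proof}
The isotropy separation square is the pullback square formed by $BX\to(BX)^h$
and its $a$-localization. Lemma~\ref{lem:formal}(2) gives
$R(Y[a^{-1}])\simeq(RY)[\rho^{-1}]$ for all $Y$. Theorem~\ref{thm:main} now
identifies the bottom row. The upper right corner is $(RBX)[\rho^{-1}]$, which
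is $X[\rho^{-1}]$ because $I[\rho^{-1}]\simeq0$. The last assertion is
adjunction.
\end{proof}

\end{document}
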